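\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\biRc}{\operatorname{biRc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}

\title[The Penrose inequality under non-negative Ricci curvature]{The Penrose inequality for asymptotically flat half-spaces with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the mass of a three-dimensional asymptotically flat half-space with non-negative Ricci curvature and mean convex boundary satisfies $m\geq\sqrt{A/16\pi}$, where $A$ is the least area needed to enclose a horizon. This exceeds the sharp bound under non-negative scalar curvature by the factor $\sqrt2$, and equality forces the exterior to be the flat region bounded by a half-catenoid. Huisken's extrinsic Penrose inequality is thus the flat case of an intrinsic comparison theorem. We prove the corresponding sharp inequality and its rigidity in every dimension if the bi-Ricci curvature is also non-negative. As an application, we obtain a sharp Penrose inequality for untrapped submanifolds of Minkowski space that bound a maximal hypersurface.
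\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq2$ and let $(M,g)$ be a complete, connected Riemannian manifold of dimension $n+1$ with connected, non-compact boundary $S$. We write $\mu$ for the outward normal of $S$ and $H^S=\dv_S\mu$ for its mean curvature. The notation $u=O_\infty(|x|^{-\tau})$ means that $\partial^ku=O(|x|^{-\tau-k})$ for all $k\geq0$. We call $(M,g)$ an \emph{asymptotically flat half-space} if $H^S$ is integrable and the complement of a compact set is diffeomorphic to $\R^{n+1}_+=\{x_{n+1}\geq0\}$ minus a ball, with
\begin{equation}\label{af}
g_{ij}-\delta_{ij}=O_\infty(|x|^{-\tau}),\qquad \Sc=O(|x|^{-q})
\end{equation}
for some $\tau>(n-1)/2$ and $q>n+1$. Its mass, introduced by Almaraz, Barbosa and de Lima in \cite{ABL}, is
\[
m=\frac1{2n|\Sp^n|}\lim_{r\to\infty}\bigg(\int_{\{|x|=r\}}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x_i}r+\int_{\{|x|=r\}\cap S}g_{i,n+1}\frac{x_i}r\bigg).
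\]
A \emph{horizon} is a smooth compact minimal hypersurface $\Sigma_0$ which is the relative boundary of a non-empty bounded open set $\Omega\subset M$, and each of whose components has non-empty boundary and meets $S$ orthogonally. Its \emph{enclosing area} is
\[
A=\inf\{P(E):\Omega\subset E\subset M,\ E\text{ bounded}\},
\]
where $P$ is the perimeter in $M\setminus S$. The Sobolev inequality gives $A>0$. If $\Sigma_0$ is outer-minimizing, then $A=|\Sigma_0|$.

Suppose that $n=2$, $\Sc\geq0$ and $H^S\geq0$. Adapting the inverse mean curvature flow method of Huisken and Ilmanen \cite{HI}, Koerber \cite{K} proved the Penrose inequality
\begin{equation}\label{scalar}
m\geq\sqrt{\frac{|\Sigma_0|}{32\pi}}
\end{equation}
for a connected outermost horizon. Eichmair and Koerber \cite{EK1} later treated disconnected horizons and all dimensions $n+1\leq7$. Equality holds for the Schwarzschild half-space.

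A second class of examples consists of the regions of $\R^3$ that lie above one of Volkmann's asymptotically flat support surfaces \cite{V}. The exterior mass of such a surface is $4m$, see \cite[Lemma 2.1]{K}. For these flat manifolds, Huisken conjectured that \eqref{scalar} holds with $16\pi$ in place of $32\pi$, with equality for the half-catenoid. Eichmair and Koerber \cite{EK2} proved this using minimal capillary surfaces, and Caiyan Li \cite{CL} extended their result to surfaces with several ends. These arguments use that the ambient space is Euclidean, in particular through the isoperimetric inequality for minimal surfaces.

There are thus two sharp inequalities between the same two intrinsic quantities, and one may ask which curvature condition accounts for the better constant. We show that non-negative Ricci curvature does. Given $R_0>0$, let
\[
\mathcal C(R_0)=\bigg\{(y,z)\in\R^n\times(0,\infty):z\geq\int_{R_0}^{\max\{|y|,R_0\}}\frac{dr}{\sqrt{(r/R_0)^{2n-2}-1}}\bigg\}
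\]
be the flat region above the half-catenoid with neck radius $R_0$.

\begin{thm}\label{three}
Let $(M,g)$ be a three-dimensional asymptotically flat half-space with a horizon. If $\Rc\geq0$ and $H^S\geq0$ outside of $\Omega$, then
\[
m\geq\sqrt{\frac A{16\pi}}.
\]
If equality holds, the exterior of a least area enclosure of $\Omega$ is isometric to $\mathcal C(4m)$.
\end{thm}

The Schwarzschild half-space shows that $\Rc\geq0$ cannot be replaced by $\Sc\geq0$. In higher dimensions, we also use the bi-Ricci curvature of Shen and Ye \cite{SY}, defined for orthonormal vectors by
\[
\biRc(e_1,e_2)=\Rc(e_1,e_1)+\Rc(e_2,e_2)-\sec(e_1,e_2).
\]
In dimension three it equals $\Sc/2$, so Theorem \ref{three} is the case $n=2$ of our main result.

\begin{thm}\label{main}
Let $(M,g)$ be an asymptotically flat half-space of dimension $n+1\geq3$ with a horizon. Suppose that
\begin{equation}\label{curv}
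\Rc\geq0,\qquad\biRc\geq0,\qquad H^S\geq0
\end{equation}
outside of $\Omega$. Then
\begin{equation}\label{penrose}
m\geq\frac{|B^n|^{1/n}}{|\Sp^n|}\,A^{\frac{n-1}n}.
\end{equation}
Equality holds for the half-catenoid regions. Conversely, if equality holds, there is a compact set $\Omega'\supset\Omega$ with $P(\Omega')=A$ such that $M\setminus\Omega'$ is isometric to $\mathcal C(R_0)$, where $|B^n|R_0^n=A$.
\end{thm}

The horizon may be disconnected and there is no upper bound on the dimension. The constant in \eqref{penrose} is $2(2|B^n|/|\Sp^n|)^{1/n}$ times that of the Schwarzschild half-space. We do not know if the assumption on $\biRc$ can be dropped for $n\geq3$.

The interior conditions in \eqref{curv} hold if the sectional curvature is non-negative. They also hold on every maximal hypersurface of Minkowski space, where the sectional curvature may change sign. This gives a Lorentzian version of Huisken's conjecture, in which the support has codimension two. We call $S$ \emph{weakly untrapped} if both of its outward null expansions are non-negative.

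\begin{coro}\label{lorentz}
Let $M\subset\R^{n+1,1}$ be a complete, connected, maximal spacelike hypersurface with a horizon. Suppose that its boundary $S$ is connected and weakly untrapped, and that $H^S$ is integrable. Suppose that, outside of a compact set, $M$ is the graph $t=\phi(y,z)$ over $\{z\geq\psi(y)\}$, where $\nabla\phi=O_\infty(|(y,z)|^{-\tau})$, $\nabla\psi=O_\infty(|y|^{-\tau})$ and $\tau>(n-1)/2$. Then
\[
\lim_{r\to\infty}\frac1{|\Sp^{n-1}|}\int_{\{|y|=r\}}\partial_r\psi\;\geq\;\bigg(\frac A{|B^n|}\bigg)^{\frac{n-1}n}.
\]
If equality holds, the part of $S$ outside of a least area enclosure of $\Omega$ is a half-catenoid in a spacelike hyperplane.
\end{coro}

If $M\subset\{t=0\}$, this is the extrinsic Penrose inequality in $\R^{n+1}$, which for $n=2$ is the result of \cite{EK2}, where decay of fewer derivatives is required. We do not treat hypersurfaces that are not maximal.

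Let us outline the proof. We follow the strategy of \cite{EK2}, which is related to Bray's use of the isoperimetric profile \cite{B}; see also \cite{HL} for an application of the free energy profile to three-manifolds of positive scalar curvature. For $\beta\in(0,1)$, we minimize area minus $\beta$ times the enclosed area of $S$ and obtain a capillary hypersurface $\Sigma_\beta$. We then show that
\begin{equation}\label{fem}
\mathfrak m(\beta)=\sqrt{1-\beta^2}\;|\Sigma_\beta|^{\frac{n-1}n}
\end{equation}
is non-decreasing. For $n=2$, this is a multiple of the free energy mass of \cite{EK2}. Its monotonicity is derived there from the Gauss--Bonnet theorem and the Euclidean isoperimetric inequality, neither of which is available in our generality. Instead, we solve $\Delta v=1$ on $\Sigma_\beta$ with zero boundary values and vary $\Sigma_\beta$ with normal speed
\[
f=\sqrt{|\nabla v|^2-2v/n},
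\]
the square root of Weinberger's function \cite{We}. Under \eqref{curv}, the curvature term in the Bochner formula is absorbed by the potential of the Jacobi operator, and the mean curvature of $\partial\Sigma_\beta$ cancels.

Ambient curvature causes two further difficulties. First, the mass has to be identified with a flux along $S$. We do so by showing that \eqref{curv} forces the existence of a chart with much faster decay than \eqref{af}. Second, $\Sigma_\beta$ need not leave the curved region as $\beta\to1$. It may converge to a complete minimal hypersurface with a flux of its own. We show that this flux has the favourable sign, using Frankel's argument \cite{F}.

Section \ref{s2} expresses the mass as a flux. Section \ref{s3} constructs the hypersurfaces $\Sigma_\beta$, and Section \ref{s4} proves the monotonicity of \eqref{fem}. In Section \ref{s5}, we study the limit $\beta\to1$ and prove the main results. Until the proof of Corollary \ref{lorentz}, the hypotheses of Theorem \ref{main} are in force.

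\section{Asymptotically flat half-spaces and their flux}\label{s2}

Decreasing $\tau$, we may assume that $\tau<n-1$. We call a chart $\tilde x=(y,z)=x+\xi(x)$ of the end \emph{adapted} if $\partial\xi=O_\infty(|x|^{-\tau})$ and if, in this chart,
\begin{equation}\label{fast}
g=\delta+O_\infty(|\tilde x|^{1-n-\epsilon})
\end{equation}
for some $\epsilon\in(0,1)$. In such a chart, the end is the region above a graph $z=\psi(y)$ with $\nabla\psi=O_\infty(|y|^{-\tau})$.

\begin{lem}\label{chart}
There is an adapted chart.
\end{lem}
\begin{proof}
In an orthonormal basis, $\sum_{i<j}\biRc(e_i,e_j)=(n-\frac12)\Sc$. Hence \eqref{curv} gives $0\leq\Rc\leq\Sc g$ and $0\leq\biRc\leq n\Sc$. It follows that $|\Rm|\leq C\Sc=O(|x|^{-q})$. Interpolating with the derivative bounds in \eqref{af}, we find $\Rm=O_\infty(|x|^{-2-\sigma})$, where $\sigma=n-1+\epsilon$ and $\epsilon>0$ is small.

Let $r=|x|$ and let $\partial_\alpha$ denote angular coordinate fields. Let $\theta^i$ be the one-forms that are parallel along the coordinate rays and asymptotic to $dx_i$. They are orthonormal and $\theta^i=dx_i+O_\infty(r^{-\tau})$. Their matrix of connection forms $\omega$ satisfies $\omega(\partial_r)=0$ and $\omega(\partial_\alpha)=O(r^{-\tau})$. By the structure equation, $\partial_r(\omega(\partial_\alpha))$ is the curvature form evaluated on $(\partial_r,\partial_\alpha)$. Integration from infinity shows that $\omega$, and hence $d\theta^i$, is $O_\infty(r^{-1-\sigma})$ in Cartesian components.

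Since $\sigma>1$, we can define one-forms $\zeta^i$ by
\[
\zeta^i(\partial_r)=0,\qquad\zeta^i(\partial_\alpha)=-\int_r^\infty d\theta^i(\partial_r,\partial_\alpha)\,dr.
\]
Then $\zeta^i=O_\infty(r^{-\sigma})$. Moreover $d\zeta^i=d\theta^i$, because $d\theta^i$ is closed and $d\theta^i(\partial_\alpha,\partial_\gamma)\to0$. The end is simply connected, so $\theta^i-\zeta^i=d\tilde x_i$ for some functions $\tilde x_i$. These form an adapted chart.
\end{proof}

We fix an adapted chart. By \eqref{fast}, $\nabla^2z=O(|\tilde x|^{-n-\epsilon})$, so
\[
\Delta_Sz=\operatorname{tr}_S\nabla^2z-H^S\langle\nabla z,\mu\rangle
\]
is integrable near infinity. Therefore the flux
\[
F=\lim_{r\to\infty}\int_{S\cap\{|x|=r\}}\langle\nabla z,\bar\eta\rangle=\lim_{r\to\infty}\int_{\{|y|=r\}}\partial_r\psi
\]
exists, where $\bar\eta$ is the outward co-normal in $S$. The next lemma is the counterpart of \cite[Lemma 2.1]{K}.

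\begin{lem}\label{flux}
There holds $F=n|\Sp^n|\,m$.
\end{lem}
\begin{proof}
In the original chart, $g_{ij}=\delta_{ij}+\partial_i\xi_j+\partial_j\xi_i+O_\infty(r^{-\kappa})$ with $\kappa=\min\{2\tau,n-1+\epsilon\}>n-1$. The error term does not contribute to the mass. The integrand on the hemisphere is then the normal component of the divergence-free field $\partial_j(\partial_j\xi_i-\partial_i\xi_j)$. We extend $\xi$ smoothly to $\R^{n+1}_+$ and apply the divergence theorem on the half-ball and then on its flat face. The integral over the hemisphere becomes
\[
\int_{\{|x|=r\}\cap S}(\partial_i\xi_{n+1}-\partial_{n+1}\xi_i)\frac{x_i}r.
\]
Adding the second integral in the definition of $m$, we obtain $2\int_{\{|x|=r\}\cap S}\partial_r\xi_{n+1}$. On $S$ we have $z=\xi_{n+1}$, so this expression tends to $2F$.
\end{proof}

From now on, we regard $M$ as a domain in a complete manifold without boundary, whose end is the exterior of a ball in $\R^{n+1}$ and satisfies \eqref{fast}. No curvature condition is imposed outside of $M$.

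\section{Minimizing capillary hypersurfaces}\label{s3}

\subsection{Existence}
If $E\subset M$ has finite perimeter, let $W(E)$ be the area of its trace on $S$. For $\beta\in(0,1)$, we put $s=\sqrt{1-\beta^2}$ and minimize
\[
J_\beta(E)=P(E)-\beta W(E)
\]
among bounded sets $E\supset\Omega$. Similar barrier arguments appear in \cite{EK2,CL}.

\begin{lem}\label{exist}
There is a largest minimizer $E_\beta$ of $J_\beta$. It contains a neighbourhood of $\overline\Omega$, and $E_\beta\subset E_{\beta'}$ if $\beta<\beta'$.
\end{lem}
\begin{proof}
Every component of $\Sigma_0$ has boundary, so there is a function $\varphi>0$ on $\Sigma_0$ with $\Delta\varphi>0$. We move $\Sigma_0$ outwards along a vector field that is tangent to $S$ and has normal component $\varphi$. Since $\Rc\geq0$, the mean curvature becomes negative. We obtain a neighbourhood $\Omega_1$ of $\overline\Omega$ and a foliation of $\Omega_1\setminus\overline\Omega$ whose unit normal $N$ satisfies $\dv N<0$, and $|\langle N,\mu\rangle|<\beta$ on $S$. The divergence theorem on $\Omega_1\setminus E$ gives
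\[
J_\beta(E\cup\Omega_1)\leq J_\beta(E)+\int_{\Omega_1\setminus E}\dv N.
\]
Next, let $\beta<b<1$. In the chart \eqref{af}, the caps $\{|x+\lambda be_{n+1}|=\lambda\}$ with $\lambda\geq\lambda_0$ foliate the complement of a bounded set $\Omega_2$. If $\lambda_0$ is large, their outward normal satisfies $\dv N>0$, and $\langle N,\mu\rangle<-\beta$ on $S$. Thus
\[
J_\beta(E\cap\Omega_2)\leq J_\beta(E)-\int_{E\setminus\Omega_2}\dv N.
\]
Since $J_\beta$ is lower semi-continuous, minimizers exist, and all of them lie between $\Omega_1$ and $\Omega_2$. For $\beta\leq\beta'$, submodularity of the perimeter yields
\[
J_\beta(E\cap E')+J_{\beta'}(E\cup E')\leq J_\beta(E)+J_{\beta'}(E').
\]
Hence, if $E$ minimizes $J_\beta$ and $E'$ minimizes $J_{\beta'}$, then $E\cup E'$ minimizes $J_{\beta'}$. We let $E_\beta$ be a minimizer of maximal volume.
\end{proof}

\subsection{Properties of minimizers}
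We use the following results of De Philippis and Maggi \cite{DM} and of Chodosh, Edelen and Li \cite[Theorem 1.1]{CEL}, together with interior regularity theory. Outside of a compact singular set $Z$, the closure of the interior boundary of $E_\beta$ is a smooth minimal hypersurface $\Sigma=\Sigma_\beta$ with $\partial\Sigma=\Sigma\cap S$. Moreover,
\begin{equation}\label{sing}
\dim(Z\cap S)\leq n-4,\qquad\dim(Z\setminus S)\leq n-7.
\end{equation}
The trace of $E_\beta$ has finite perimeter in $S$, and its reduced boundary is $\partial\Sigma$ up to a null set. Convergent sequences of minimizers converge smoothly near regular points of the limit.

Let $\nu$ be the normal of $\Sigma$ pointing out of $E_\beta$ and $h$ the second fundamental form. Let $\eta$ and $\bar\eta$ be the outward co-normals of $\partial\Sigma$ in $\Sigma$ and in the trace of $E_\beta$, respectively. The contact angle condition reads
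\begin{equation}\label{young}
\eta=\beta\bar\eta+s\mu.
\end{equation}
Consider the flow of a vector field that is tangent to $S$, is supported away from $Z\cup\overline\Omega$, and has normal component $\varphi$ on $\Sigma$. The first variation of $W$ is $s^{-1}\int_{\partial\Sigma}\varphi$. The second variation of $J_\beta$ is
\begin{equation}\label{second}
Q(\varphi)=\int_\Sigma\big(|\nabla\varphi|^2-p\,\varphi^2\big)+\int_{\partial\Sigma}\Big(H^{\partial\Sigma}-\frac{H^S}s\Big)\varphi^2,
\end{equation}
where $p=|h|^2+\Rc(\nu,\nu)\geq0$ and $H^{\partial\Sigma}=\dv_{\partial\Sigma}\eta$. See \cite{RS} for the formula and \cite{L,EK2} for this form of the boundary term.

Comparing $E_\beta$ with $E_\beta\cup B_r$, we see that
\begin{equation}\label{growth}
|\Sigma_\beta\cap B_r|\leq Cr^n
\end{equation}
for small balls and for large coordinate balls, with $C$ independent of $\beta$. Area does not concentrate on $S$, either. Let $d$ be the distance to $S$. Given $\beta$ and $\delta>0$, there is $\vartheta>0$ such that
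\begin{equation}\label{conc}
|\Sigma_\beta\cap B_r\cap\{d<\vartheta r\}|\leq\delta r^n
\end{equation}
for all sufficiently small balls. This follows by blowing up, using the compactness theory in \cite[Section 2]{DM}. Indeed, the energies $(1-\beta)P+\beta(P-W)$ of convergent minimizers converge locally, and both summands are lower semi-continuous. The interior perimeter measures therefore converge to that of the limit, which gives no mass to the boundary plane.

Finally, we recall the strong maximum principle \cite[Theorem 4]{Wh}. If the first variation of a hypersurface varifold in a mean convex domain is non-negative for all vector fields that point weakly into the domain, then the intersection of its support with the boundary is open in the boundary. Since $S$ is connected and meets $\overline\Omega$, we obtain:
\begin{itemize}
\item[(MP)] A varifold with this property whose support lies in $M\setminus\overline\Omega$ is disjoint from $S$.
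\end{itemize}

\begin{lem}\label{components}
Every component of $\Sigma$ has non-empty boundary.
\end{lem}
\begin{proof}
Suppose that the component $\Sigma'$ has no boundary. By \eqref{sing} and \eqref{growth}, it is a stationary varifold, so its closure is disjoint from $S$ by (MP). By \cite{S}, its closure is also disjoint from the closure of the rest of $\Sigma$. Add to $E_\beta$ all points within a small distance $t$ of $\Sigma'$. Nearest points on $\overline{\Sigma'}$ are regular, because the tangent cones there lie in a half-space. As $\Sigma'$ is minimal and $\Rc\geq0$, the normal exponential map at distance $t$ has Jacobian at most one. The enlarged set is therefore a minimizer, which contradicts the choice of $E_\beta$.
\end{proof}

\section{Monotonicity of the free energy mass}\label{s4}

\subsection{The torsion function}
In this subsection, $\beta$ is fixed, constants may depend on it, and $\nabla$ and $\Delta$ refer to $\Sigma$. We first show that the singular set can be cut off.

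\begin{lem}\label{torsion}
There is a bounded function $v\in C^\infty(\Sigma)$ of finite energy with $\Delta v=1$, such that $v<0$ in $\Sigma\setminus\partial\Sigma$, while $v=0$ and $\partial_\eta v>0$ on $\partial\Sigma$. Moreover, there are Lipschitz functions $0\leq\varphi_k\leq1$ that vanish near $Z$, converge to $1$ pointwise on $\Sigma$, and satisfy
\begin{equation}\label{cutoff}
\int_\Sigma(1+|\nabla v|^2)|\nabla\varphi_k|^2\to0.
\end{equation}
\end{lem}
\begin{proof}
Let $H^1_0$ be the closure of $C_c^\infty(\Sigma\setminus\partial\Sigma)$ in $W^{1,2}$. After an isometric embedding of a compact part of $M$ into Euclidean space, $\Sigma$ has bounded mean curvature, so the Michael--Simon inequality \cite{MS} applies. Together with Rellich's theorem on compact subsets of $\Sigma$, it shows that $H^1_0\subset L^2$ is compact. By Lemma \ref{components}, zero is the only locally constant function in $H_0^1$. Hence the Poincar\'e inequality holds, and $\Delta v=1$ has a solution $v\in H^1_0$. It is bounded by Moser iteration and smooth up to $\partial\Sigma$. The asserted signs follow from the maximum principle and Hopf's lemma.

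We claim that
\begin{equation}\label{holder}
|v|\leq C\sqrt d.
\end{equation}
For small $t$, let $T\in H^1_0(\Sigma\cap\{d<t\})$ solve $\Delta T=-1$, and extend it by zero. Then $0\leq T\leq|v|$. Moser iteration on balls of radius $r=t/\vartheta$ and \eqref{conc} give
\[
\sup_{B_{r/2}}T\leq C\Big(r^{-n}\int_{\Sigma\cap B_r}T^2\Big)^{1/2}+Cr^2\leq C\sqrt\delta\,\sup T+Cr^2,
\]
where $C$ does not depend on $t$ or $\delta$. Fixing $\delta$ small, we find $T\leq Ct^2$. Since $\Sigma$ is minimal, $|\Delta d|\leq C_1$ near $S$. The weak maximum principle on $\Sigma\cap\{d<t\}$ now yields
\[
|v|\leq\frac{\sup|v|}t\,(d+C_1T)+T\leq C\Big(\frac dt+t\Big).
\]
At a given point, the choice $t=\sqrt d$ proves \eqref{holder}.

By the Caccioppoli inequality and \eqref{growth}, $\int_{\Sigma\cap B_r}|\nabla v|^2\leq Cr^{n-2}$ for all small balls. By \eqref{holder}, the bound improves to $Cr^{n-1}$ if the centre lies on $S$. A standard cut-off function for a ball of radius $r$ thus contributes at most $Cr^{n-4}$ to \eqref{cutoff} in general, and at most $Cr^{n-3}$ if the centre lies on $S$. By \eqref{sing}, we can cover first $Z\cap S$ and then the rest of $Z$ by finitely many small balls such that the sum of these contributions is less than $1/k$. We let $\varphi_k$ be the minimum of the corresponding cut-off functions.
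\end{proof}

We define the positive function $f$, the trace-free tensor $B$ and the defect $\mathcal D\in[0,\infty]$ by
\begin{gather*}
f=\sqrt{|\nabla v|^2-\tfrac2nv},\qquad B=\nabla^2v-\tfrac1ng_\Sigma,\\
\mathcal D=\frac1n\int_\Sigma\big(|B|^2+2|v|\,p\big)+\frac1s\int_{\partial\Sigma}H^Sf^2.
\end{gather*}

\begin{prop}\label{test}
There holds
\[
\lim_{k\to\infty}\int_{\partial\Sigma}\varphi_kf=|\Sigma|,\qquad\limsup_{k\to\infty}Q(\varphi_kf)\leq\frac{n-1}n|\Sigma|-\mathcal D.
\]
\end{prop}
\begin{proof}
Let $e$ be a unit tangent vector of $\Sigma$. Since $\Sigma$ is minimal, the Gauss equation gives
\[
\Rc^\Sigma(e,e)=\biRc(e,\nu)-\Rc(\nu,\nu)-|h(e,\cdot)|^2\geq-p.
\]
We have $f\nabla f=B(\nabla v,\cdot)$ and $|\nabla v|\leq f$. As $B$ is trace-free, it follows that $|\nabla f|^2\leq\frac{n-1}n|B|^2$. By the Bochner formula,
\[
f\Delta f=|B|^2+\Rc^\Sigma(\nabla v,\nabla v)-|\nabla f|^2\geq\tfrac1n|B|^2-p|\nabla v|^2,
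\]
and therefore
\begin{equation}\label{interior}
f(\Delta f+pf)\geq\tfrac1n\big(|B|^2+2|v|\,p\big).
\end{equation}
On $\partial\Sigma$, we have $\nabla v=f\eta$ and $1=\Delta v=\nabla^2v(\eta,\eta)+H^{\partial\Sigma}f$. Since $\partial_\eta f=B(\eta,\eta)$, this becomes
\begin{equation}\label{boundary}
\partial_\eta f+H^{\partial\Sigma}f=\frac{n-1}n.
\end{equation}
For $j=1,2$, the divergence theorem and \eqref{cutoff} give
\[
\int_{\partial\Sigma}\varphi_k^jf=\int_\Sigma\big(\varphi_k^j+\langle\nabla\varphi_k^j,\nabla v\rangle\big)\to|\Sigma|.
\]
Finally, integration by parts in \eqref{second} shows that
\[
Q(\varphi_kf)=\int_\Sigma f^2|\nabla\varphi_k|^2-\int_\Sigma\varphi_k^2f(\Delta f+pf)+\int_{\partial\Sigma}\varphi_k^2f\Big(\partial_\eta f+H^{\partial\Sigma}f-\frac{H^S}sf\Big).
\]
The claim follows from \eqref{cutoff}, \eqref{interior}, \eqref{boundary} and Fatou's lemma.
\end{proof}

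\subsection{The monotonicity formula}
Let $a(\beta)=|\Sigma_\beta|$, $w(\beta)=W(E_\beta)$ and $j(\beta)=a(\beta)-\beta w(\beta)$. The function $w$ is non-decreasing, and minimality gives
\begin{equation}\label{aw}
\beta\,(w(\beta')-w(\beta))\leq a(\beta')-a(\beta)\leq\beta'\,(w(\beta')-w(\beta))\qquad\text{for }\beta<\beta'.
\end{equation}
Hence $a$ is non-decreasing and $a'=\beta w'$ wherever $w$ is differentiable. As an infimum of affine functions, $j$ is concave, and $j'=-w$ almost everywhere.

\begin{prop}\label{mono}
The function $\mathfrak m=s\,a^{(n-1)/n}$ is non-decreasing on $(0,1)$, and $\mathfrak m\geq A^{(n-1)/n}$. If $\mathfrak m$ is constant, then $\mathcal D=0$ for almost every $\beta$.
\end{prop}
\begin{proof}
Suppose that $w$ is differentiable at $\beta$. Then
\[
j(\beta+t)=j(\beta)-tw(\beta)-\tfrac12t^2w'(\beta)+o(t^2).
\]
As a competitor for $J_{\beta+t}$, we use the image of $E_\beta$ at time $t$ under a flow as in \eqref{second}. This gives
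\[
j(\beta+t)\leq j(\beta)-tw(\beta)+t^2\Big(\frac12Q(\varphi)-\frac1s\int_{\partial\Sigma}\varphi\Big)+o(t^2).
\]
Thus $w'(\beta)\geq2s^{-1}\int_{\partial\Sigma}\varphi-Q(\varphi)$. By approximation, this holds for all Lipschitz $\varphi$ that vanish near $Z$. We take $\varphi=\lambda\varphi_kf$ with $\lambda=n/((n-1)s)$. Proposition \ref{test} yields
\[
w'(\beta)\geq\frac n{n-1}\,\frac{a(\beta)}{1-\beta^2}+\lambda^2\mathcal D.
\]
Since $a'=\beta w'$ and $(\log s)'=-\beta/(1-\beta^2)$, we conclude that
\[
(\log\mathfrak m)'\geq\frac{n-1}n\,\frac{\beta\lambda^2\mathcal D}a\geq0
\]
almost everywhere. The singular part of the derivative of $\log\mathfrak m$ is non-negative because $a$ is non-decreasing. Hence $\mathfrak m$ is non-decreasing. The lower bound follows from $a\geq A$ by letting $\beta\to0$.
\end{proof}

\section{Asymptotic behaviour}\label{s5}

\subsection{The limiting hypersurface}
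The sets $E_\beta$ need not exhaust $M$. For instance, if $n\geq3$, the catenoid has finite height and $\Sigma_\beta$ converges to a hyperplane. Let $U$ be the limit of the decreasing sets $M\setminus E_\beta$ as $\beta\to1$. Let $V$ be the support of its perimeter measure in the extended manifold. Both sets may be empty.

\begin{lem}\label{limit}
The set $V$ is a locally area-minimizing boundary that is disjoint from $S\cup\overline\Omega$. As $\beta\to1$, $\Sigma_\beta$ converges to $V$ as a varifold, and the traces of $E_\beta$ exhaust $S$ up to a null set.
\end{lem}
\begin{proof}
The set $M\setminus E_\beta$ minimizes $P+\beta W$ under compact perturbations within $M\setminus\Omega$. It thus minimizes the full perimeter $P+W$ up to the factor $1/\beta$. By the usual compactness argument, $U$ minimizes the full perimeter within $M\setminus\Omega$ and the perimeter measures converge. By Reshetnyak's theorem, so do the associated varifolds. Lemma \ref{exist} shows that $V$ is disjoint from $\overline\Omega$, and then (MP) shows that it is disjoint from $S$. In particular, the area of the trace of $M\setminus E_\beta$ tends to zero on every compact subset of $S$.
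\end{proof}

We take $U$ to be open with boundary $V$. Then $\overline U\subset M\setminus(S\cup\overline\Omega)$. Let $0\leq\chi\leq1$ be a smooth function that is supported in the adapted chart and equals $1$ near infinity, and let $X=\chi\nabla z$. By \eqref{fast} and \eqref{growth}, the flux
\[
F_V=\int_V\dv_VX
\]
is finite. It does not depend on $\chi$, because $V$ is stationary, and it vanishes if $V$ is compact.

\begin{lem}\label{expansion}
If $V$ is not compact, then $U$ agrees outside of a compact set with $\{z>u(y)\}$, where
\[
u=\begin{cases}\dfrac{F_V}{2\pi}\log|y|+O(1)&\text{if }n=2,\\[2ex] c-\dfrac{F_V}{(n-2)|\Sp^{n-1}|}\,|y|^{2-n}+o(|y|^{2-n})&\text{if }n\geq3.\end{cases}
\]
\end{lem}
\begin{proof}
Far out, the vertical projection onto $S$ has Lipschitz constant $1+o(1)$. Intersecting a competitor with $M$ therefore increases its perimeter by at most a factor $1+o(1)$. Hence the blow-downs of $U$ minimize the Euclidean perimeter, and the perimeter measures converge. They are cones by the monotonicity formula, whose error terms are summable by \eqref{fast}, and they lie in $\{z\geq0\}$. Each is thus empty or equal to this half-space, according to whether the density of $V$ at infinity is zero or one. In the first case, $V$ is compact by the lower density bound. In the second case, Allard's theorem shows that $V$ is a graph near infinity, with $\nabla^ku=o(|y|^{1-k})$ for $k\geq1$.

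We modify $u$ in a large ball so that it is defined on $\R^n$ and has uniformly small gradient. By \eqref{fast},
\[
\dv\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=b,\qquad b=O_\infty(|y|^{-n-\epsilon}),
\]
where the operators are Euclidean. Differentiating, we obtain $\dv(\mathbf a\nabla\partial_iu)=\partial_ib$ with $\mathbf a$ uniformly close to the identity. Fix $\ell>1$ close to $1$. We have $b\in L^\ell\cap L^{2n}$. By the Calder\'on--Zygmund inequality and a Neumann series, as in \cite{Me}, this linear equation has a solution with gradient in $L^\ell\cap L^{2n}$. It can be taken to lie in $L^{n\ell/(n-\ell)}$ and to vanish at infinity, so it equals $\partial_iu$ by the maximum principle. Interior estimates now give
\[
|\nabla u|+|y||\nabla^2u|=O(|y|^{1-n/\ell}).
\]
Consequently, $\Delta u=O(|b|+|\nabla u|^2|\nabla^2u|)=O(|y|^{-n-\epsilon})$, and $\int_{\R^n}\Delta u=F_V$. Since $u$ grows sublinearly, it differs from the Newtonian potential of $\Delta u$ by a constant. The expansion follows.
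\end{proof}

\begin{lem}\label{sign}
There holds $F_V\geq0$.
\end{lem}
\begin{proof}
Suppose that $F_V<0$, so that Lemma \ref{expansion} applies. Given $K,L>1$, let $\zeta$ be the radial solution on $\R^n$ of
\[
\Delta\zeta=-K(|y|+L)^{-n-\epsilon},
\]
normalized by $\zeta(0)=0$ if $n=2$ and by $\zeta(\infty)=0$ if $n\geq3$. Then
\begin{equation}\label{zeta}
|\nabla\zeta|+(|y|+L)|\nabla^2\zeta|\leq CKL^{-\epsilon}(|y|+L)^{1-n}.
\end{equation}
Let $\Gamma$ be the graph of $L+\zeta$. If $L$ is large in terms of $K$, then $\Gamma\subset U$ and $|\tilde x|$ is comparable to $|y|+L$ on $\Gamma$. Moreover, by \eqref{fast} and \eqref{zeta}, the mean curvature of $\Gamma$ with respect to the downward normal satisfies
\[
H^\Gamma\leq(C-K)(|y|+L)^{-n-\epsilon},
\]
where $C$ does not depend on $K$. We fix $K>C$ and then $L$ so that $KL^{-\epsilon}$ is small compared to $|F_V|$.

We claim that the distance to $V$ attains its infimum on $\Gamma$. If $n=2$, then $L+\zeta-u\to\infty$, so the distance is proper on $\Gamma$. If $n\geq3$, the distance tends to $L-c$ as $|y|\to\infty$. For large $|y|$, it is at most
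\[
(L+\zeta-u)\big(1+O(|y|^{1-n-\epsilon})\big)<L-c
\]
by \eqref{zeta} and Lemma \ref{expansion}. This proves the claim.

A shortest geodesic $\gamma$ from $V$ to $\Gamma$ lies in $\overline U$, where $\Rc\geq0$. It starts at a regular point of $V$, since the tangent cones there lie in a half-space. As in \cite{F}, we sum the second variation of length over a parallel orthonormal frame normal to $\gamma$. Since $V$ is minimal, we obtain
\[
0\leq H^\Gamma-\int_\gamma\Rc(\dot\gamma,\dot\gamma)<0,
\]
a contradiction.
\end{proof}

\begin{prop}\label{asym}
There holds $n|B^n|^{1/n}\lim_{\beta\to1}\mathfrak m(\beta)\leq F$.
\end{prop}
\begin{proof}
Let $S_\beta\subset S$ be the trace of $E_\beta$. The first variation formula holds on $\Sigma_\beta$, as one sees using the functions $\varphi_k$. Combining it with \eqref{young} and the divergence theorem on $S_\beta$, we obtain
\[
s\int_{\partial\Sigma_\beta}\chi\,\langle\nabla z,-\mu\rangle=\beta\int_{S_\beta}\dv_SX^\top-\int_{\Sigma_\beta}\dv_{\Sigma_\beta}X.
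\]
The function $\dv_SX^\top$ is integrable on $S$ with integral $F$. By Lemma \ref{limit}, the first term on the right tends to $F$. The last integral tends to $F_V$, because its tails are uniformly small by \eqref{fast} and \eqref{growth}. By Lemma \ref{sign}, the limit of the left-hand side is at most $F$.

Let $\delta>0$. We choose $\chi$ with support so far out that $\langle\nabla z,-\mu\rangle\geq1-\delta$ there, and that the Euclidean Sobolev inequality holds on this part of $S$ up to the factor $1-\delta$. Applied to $\chi1_{S_\beta}$, it gives
\[
(1-\delta)\,n|B^n|^{1/n}\,w(\beta)^{\frac{n-1}n}\leq\int_{\partial\Sigma_\beta}\chi+C,
\]
where $C$ does not depend on $\beta$. Comparison with $\Omega$ shows that $a(\beta)\leq|\Sigma_0|+w(\beta)$. We multiply by $s$ and let $\beta\to1$ to obtain
\[
(1-\delta)^2\,n|B^n|^{1/n}\lim_{\beta\to1}\mathfrak m(\beta)\leq F.
\]
Since $\delta$ is arbitrary, the claim follows.
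\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{three} and \ref{main}]
Proposition \ref{mono}, Proposition \ref{asym} and Lemma \ref{flux} give
\[
n|B^n|^{1/n}A^{\frac{n-1}n}\leq n|B^n|^{1/n}\,\mathfrak m(\beta)\leq F=n|\Sp^n|\,m,
\]
which is \eqref{penrose}. If $\mathcal C(R_0)$ is closed up by a compact piece below its neck, then $F=n|B^n|R_0^{n-1}$, and vertical projection shows that $A=|B^n|R_0^n$. Thus equality holds in this case.

Conversely, suppose that equality holds. Then $\mathfrak m$ is constant, so $a$ is continuous, and so is $w$ by \eqref{aw}. For almost every $\beta$ we have $\mathcal D=0$, that is,
\begin{equation}\label{equal}
h=0,\quad\Rc(\nu,\nu)=0,\quad\nabla^2v=\tfrac1ng_\Sigma\ \text{ on }\Sigma_\beta,\qquad H^S=0\ \text{ on }\partial\Sigma_\beta.
\end{equation}
A minimizer with $h=0$ has no singular points. Indeed, the regular part of each tangent cone is contained in hyperplanes or half-hyperplanes through the origin. Two distinct ones would meet in a set of dimension at least $n-2$, which is incompatible with \eqref{sing}. The cone is therefore a single such piece, and the regularity theorem applies. Polar coordinates about the minimum of $v$ then show that each component of $\Sigma_\beta$ is a Euclidean ball.

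Next, we show that this description holds for all $\beta$ and that $\Sigma_\beta$ depends continuously on $\beta$ in the smooth topology. By the preceding argument, limits of such minimizers are smooth, the convergence is smooth, and \eqref{equal} persists. As $\beta'\searrow\beta$, the sets $E_{\beta'}$ converge to a minimizer that contains $E_\beta$, hence to $E_\beta$. As $\beta'\nearrow\beta$, they converge to a minimizer contained in $E_\beta$, which has the same trace as $E_\beta$ because $w$ is continuous. By \eqref{young}, the two hypersurfaces have the same boundary and the same co-normal. Both consist of totally geodesic balls, so they coincide.

On a component of radius $R$, the form \eqref{second} is
\[
Q(\varphi)=\int|\nabla\varphi|^2+\frac{n-1}R\int_{\partial}\varphi^2,
\]
which is positive definite. By the implicit function theorem, the component depends smoothly on $\beta$. Its normal speed solves $\Delta\varphi=0$ with $\partial_\eta\varphi+\frac{n-1}R\varphi=1/s$, so it is the positive constant $R/((n-1)s)$. The balls are thus equidistant and totally geodesic, and the region that they sweep out carries a flat product metric $dt^2+dy^2$. By \eqref{young}, they are concentric, with
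\[
\frac{dt}{d\beta}=\frac R{(n-1)s},\qquad\frac{dR}{dt}=\frac\beta s.
\]
It follows that $sR^{n-1}$ is a constant $R_0^{n-1}$ and that $dt/dR=((R/R_0)^{2n-2}-1)^{-1/2}$. The swept-out region is therefore isometric to the part of $\mathcal C(R_0)$ below the asymptotic height of the catenoid.

Each such region contains an end of $S$, and distinct components sweep out disjoint regions. As $S$ has only one end, $\Sigma_\beta$ is connected and $|B^n|R_0^n=A$. The set $\Omega'=\bigcap_\beta\overline{E_\beta}$ contains $\Omega$ and has perimeter $A$ by lower semi-continuity. Its complement is the union of the swept-out region and $\overline U$.

If $n=2$, the catenoid has infinite height, so $V$ and hence $U$ are empty. If $n\geq3$, then $V$ is a totally geodesic copy of $\R^n$. The double of $\overline U$ along $V$ is complete and connected, and its metric is $C^2$ with $\Rc\geq0$. By Lemma \ref{expansion}, its asymptotic volume ratio is one. The Bishop--Gromov theorem shows that $\overline U$ is a flat half-space. In both cases, $M\setminus\Omega'$ is isometric to $\mathcal C(R_0)$. For $n=2$, we have $R_0=\sqrt{A/\pi}=4m$.
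\end{proof}

\begin{proof}[Proof of Corollary \ref{lorentz}]
Let $k$ be the second fundamental form of $M$. Since $\operatorname{tr}k=0$, the Gauss equation gives, in an orthonormal basis,
\[
\sec(e_1,e_2)=k_{12}^2-k_{11}k_{22},\qquad\Rc(e_1,e_1)=\sum_ik_{1i}^2\geq0.
\]
Therefore
\[
\biRc(e_1,e_2)\geq k_{11}^2+k_{22}^2+k_{11}k_{22}+k_{12}^2\geq0.
\]
Moreover, $H^S$ is the average of the two null expansions and thus non-negative. Hence \eqref{curv} holds.

In the coordinates $(y,z)$, we have $g=\delta-d\phi^2=\delta+O_\infty(|(y,z)|^{-2\tau})$ and $\Sc=|k|^2=O(|(y,z)|^{-2-2\tau})$. After decreasing $\tau$ and translating, we may assume that $\tau\neq1$ and $\psi=O_\infty(|y|^{1-\tau})$. Let $\rho$ be a compactly supported function that equals $1$ near $0$. The chart $x=(y,z-\rho(z/|y|)\psi(y))$ satisfies \eqref{af}, and $(y,z)$ is adapted to it. The inequality now follows from Theorem \ref{main} and Lemma \ref{flux}, since $|\Sp^{n-1}|=n|B^n|$.

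If equality holds, then $M\setminus\Omega'$ is isometric to $\mathcal C(R_0)$, so $|k|^2=\Sc=0$ there. This region thus lies in a spacelike hyperplane and is congruent to $\mathcal C(R_0)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABL} S. Almaraz, E. Barbosa and L. L. de Lima, \emph{A positive mass theorem for asymptotically flat manifolds with a non-compact boundary}, Comm. Anal. Geom. 24 (2016), 673--715.
\bibitem{B} H. L. Bray, \emph{The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature}, PhD thesis, Stanford University, 1997.
\bibitem{CEL} O. Chodosh, N. Edelen and C. Li, \emph{Improved regularity for minimizing capillary hypersurfaces}, Ars Inveniendi Analytica (2025), Paper No. 2.
\bibitem{DM} G. De Philippis and F. Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. 216 (2015), 473--568.
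\bibitem{EK1} M. Eichmair and T. Koerber, \emph{Doubling of asymptotically flat half-spaces and the Riemannian Penrose inequality}, Comm. Math. Phys. 400 (2023), 1823--1860.
\bibitem{EK2} M. Eichmair and T. Koerber, \emph{The Penrose inequality in extrinsic geometry}, arXiv:2411.02113.
\bibitem{F} T. Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. 83 (1966), 68--73.
\bibitem{HL} S. He and C. Li, \emph{Capillary prisms, Coxeter gluing, and the $\pi_2$-systole of 3-manifolds with positive scalar curvature}, arXiv:2607.12305.
\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001), 353--437.
\bibitem{K} T. Koerber, \emph{The Riemannian Penrose inequality for asymptotically flat manifolds with non-compact boundary}, J. Differential Geom. 124 (2023), 317--379.
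\bibitem{CL} Caiyan Li, \emph{A horizon-free extrinsic Penrose inequality}, arXiv:2608.26565.
\bibitem{L} Chao Li, \emph{A polyhedron comparison theorem for 3-manifolds with positive scalar curvature}, Invent. Math. 219 (2020), 1--37.
\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.
\bibitem{MS} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.
\bibitem{RS} A. Ros and R. Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. 178 (1997), 345--361.
\bibitem{SY} Y. Shen and R. Ye, \emph{On stable minimal surfaces in manifolds of positive bi-Ricci curvatures}, Duke Math. J. 85 (1996), 109--116.
\bibitem{S} L. Simon, \emph{A strict maximum principle for area minimizing hypersurfaces}, J. Differential Geom. 26 (1987), 327--335.
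\bibitem{V} A. Volkmann, \emph{Free boundary problems governed by mean curvature}, PhD thesis, Freie Universit\"at Berlin, 2015.
\bibitem{We} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.
\bibitem{Wh} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. 18 (2010), 421--432.
\end{thebibliography}
\end{document}
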